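\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\hA}{\widehat A}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title{The complete unfolding of a homoclinic corner\\ in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simpson showed that the periodic orbits near a generic homoclinic corner of a planar piecewise-smooth map are unstable. We describe all orbits near such a corner, for piecewise-$C^1$ maps in any dimension and with any hyperbolic spectrum. There are no local attractors, periodic or not. Every itinerary is created at a single parameter value and is never destroyed, so the local entropy is monotone. For orbits with return times at least $K$, the bifurcation set has dimension $O(K^{-1}\log K)$, and this order is sharp when there is one unstable direction. If in addition the saddle is dissipative and the corner is smoothed at scale $\eps$, the parameters with sinks lie within Hausdorff distance $O(\eps)$ of the border-collision values.
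\end{abstract}

\section{Introduction}

A \emph{homoclinic corner} is the analogue of a homoclinic tangency for continuous piecewise-smooth maps: a kink of the unstable manifold of a saddle touches its stable manifold.

\paragraph{Previous results.}
The best general results we know are those of Simpson \cite{S16}. He treats planar maps in linearising coordinates, with eigenvalues $0<\lambda<1<\sigma<1/\lambda$. His Theorem 1 says that the periodic orbits near a generic corner are unstable. His Theorems 2 and 3 locate the border-collision bifurcations of single-round periodic orbits, and find transverse homoclinic points in the piecewise-linear truncation at each of them. These results do not exclude aperiodic attractors, and do not say which other orbits exist. Simpson conjectured that the limiting maps in higher dimensions also lack attractors. He also asked how the sinks of a smoothed map are lost in the nonsmooth limit.

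Later work \cite{ST,S19} concerns degenerate (``subsumed'') connections, near which sinks do occur. Glendinning \cite{G} found infinite sequences of bifurcations at the creation of snap-back repellers. Monotone creation of orbits and monotonicity of entropy are known for the Lozi family with small Jacobian, by Ishii \cite{I} and Ishii--Sands \cite{IS}; see also Ou \cite{Ou}.

\paragraph{What is new.}
We work in any dimension, with $C^1$ pieces. We assume neither linearisability nor invertibility.
\begin{itemize}
\item Theorem \ref{t1} extends Simpson's instability theorem to every hyperbolic spectrum and to all local attractors. This confirms the absence of attractors that he expected in higher dimensions.
\item Theorem \ref{t2}, the main result, classifies all nearby orbits at all nearby parameters and shows that they appear monotonically. For smooth dissipative planar tangencies monotonicity fails, by the theorem of Kan, Ko\c cak and Yorke \cite{KKY}.
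\item Theorem \ref{t3} identifies the bifurcation set and estimates its dimension. In particular there is no local analogue of Newhouse intervals \cite{PT}.
\item Theorem \ref{t4} answers the smoothing question, with a rate that is uniform over all periods.
\end{itemize}

\paragraph{Borrowed ideas.}
We regard a corner as two transverse homoclinic orbits, one for each smooth branch, and use shadowing in the manner of \cite{P,SW}. Testing formal orbits for admissibility is the method of pruning theory \cite{I}. The bifurcation set turns out to be a dynamical Markov spectrum, and our lower bound uses a device from that subject \cite{RM}: inserting one high word into a lower subshift. The degree argument for sinks is in the spirit of Yorke and Alligood \cite{YA}.

\section{Setting and results}

Let $f_\mu$, with $\mu\in\R$ near $0$, be a family of maps of $\R^n$. Suppose $f_0$ has a fixed point $O$ and a homoclinic orbit
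\[
\gamma_{j+1}=f_0(\gamma_j)\quad(j\in\Z),\qquad \gamma_0\ne O,\qquad \gamma_j\to O\quad(|j|\to\infty).
\]
Put $\Gamma=\{\gamma_j\}\cup\{O\}$. A point other than $O$ occurs at most once in the sequence $\gamma$, since otherwise it would be periodic. We assume the following.
\begin{itemize}
\item The map $(z,\mu)\mapsto f_\mu(z)$ is $C^1$ near $(\Gamma\setminus\{\gamma_0\})\times\{0\}$. There we also call it $F_0(z,\mu)$.
\item Near $(\gamma_0,0)$ we have $f_\mu(z)=F_\pm(z,\mu)$ when $\pm h(z,\mu)\ge0$. Here $F_\pm$ and $h$ are $C^1$ on a full neighbourhood, $F_+=F_-$ on $\{h=0\}$, $h(\gamma_0,0)=0$ and $D_zh(\gamma_0,0)\neq0$.
\item $A=Df_0(O)$ has $s\ge0$ eigenvalues inside the unit circle and $u=n-s\ge1$ outside it.
\end{itemize}
Let $\lambda_*\in[0,1)$ be the largest modulus of a stable eigenvalue, with $\lambda_*=0$ if $s=0$. Let $\sigma_*>1$ be the smallest modulus of an unstable eigenvalue.

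By the stable manifold theorem with parameters, we can choose $C^1$ coordinates $z=(x,y)\in\R^s\times\R^u$, depending on $\mu$, in which the fixed point is $O=0$ and its local stable and unstable manifolds are $\{y=0\}$ and $\{x=0\}$. Then $A=\diag(A^s,A^u)$. Let $V_0$ be a small open neighbourhood of $O$. Forward half-orbits in $V_0$ lie in $\{y=0\}$, and backward half-orbits in $V_0$ lie in $\{x=0\}$.

Fix $a\geq1$ with $\gamma_j\in V_0$ for $|j|\ge a$. For $(0,y)$ near $\gamma_{-a}$ put
\[
Y_\pm(y,\mu)=\pi_y\,f_\mu^{a-1}\bigl(F_\pm(f_\mu^a(0,y),\mu)\bigr),
\qquad \eta(y,\mu)=h(f_\mu^a(0,y),\mu),
\]
where $\pi_y(x,y)=y$. With derivatives taken at $(0,y)=\gamma_{-a}$ and $\mu=0$, let
\[
B_\pm=\partial_yY_\pm,\qquad
\Delta=\det\begin{pmatrix}B_\pm&\partial_\mu Y_\pm\\ \partial_y\eta&\partial_\mu\eta\end{pmatrix}.
\]
Since $F_+=F_-$ on $\{h=0\}$, every row of $D(Y_+-Y_-)$ is a multiple of $D\eta$. So $\Delta$ does not depend on the sign. We say that the family has a \emph{generic homoclinic corner} if
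\begin{equation}\label{gen}
\det B_+\,\det B_-<0\qquad\text{and}\qquad\Delta\ne0 .
\end{equation}
In the plane these are Simpson's conditions $b_2^{\mathcal X}b_2^{\mathcal Y}<0$ and $c_2\ne0$. His condition $a_2\neq0$ is not needed.

\begin{theorem}[No attractors]\label{t1}
Assume only that $\det B_\pm\ne0$. Let $\lambda\in(\lambda_*,1)$, $\sigma\in(1,\sigma_*)$ and $d\in(0,1)$. There is a neighbourhood $U$ of $\Gamma$ such that the following hold for all small $\mu$.
\begin{enumerate}
\item[(a)] The set of points whose forward orbit stays in $U$ has upper box dimension at most $s+d<n$. So it has measure zero, and no compact invariant set in the interior of $U$ is Lyapunov stable.
\item[(b)] Every orbit of period $p$ in $U$ has $u$ multipliers of modulus at least $\sigma^p$ and $s$ of modulus at most $\lambda^p$. At points with $h=0$ either one-sided derivative may be used.
\end{enumerate}
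\end{theorem}

For the remaining theorems assume \eqref{gen}. Replacing $\mu$ by $-\mu$ if necessary, assume $\Delta\det B_+>0$.

A small compact neighbourhood $U$ of $\Gamma$ is the disjoint union of compact neighbourhoods $\Pi$ of $\gamma_0$ and $V$ of $\Gamma\setminus\{\gamma_0\}$. Let $\Sigma_\mu=\{z\in\Pi:h(z,\mu)=0\}$. A bi-infinite orbit has \emph{class $K$} if it stays in $U$ and its visits to $\Pi$ are at least $K$ steps apart. For any given $K$ and small $\mu$, every orbit that stays close enough to $\Gamma$ has class $K$ (Lemma \ref{l4}). Let $\Lambda_K(\mu)$ be the space of orbits of $f_\mu$ of class $K$, with the product topology and the shift map.

Let $\Omega_K$ be the set of $\omega\in\{-1,0,+1\}^\Z$ whose nonzero symbols are at least $K$ apart, and let $T$ be the shift. Put
\[
\supp\omega=\{j:\omega_j\ne0\},\qquad \Omega_K^*=\{\omega\in\Omega_K:\omega_0\ne0\}.
\]
We call $\omega$ an \emph{itinerary} of a sequence $(z_j)$ in $U$ if $\supp\omega=\{j:z_j\in\Pi\}$ and $\omega_jh(z_j,\mu)\ge0$ for all $j\in\supp\omega$.

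\begin{theorem}[Complete monotone unfolding]\label{t2}
For every sufficiently small $U$ there are $K_1$, an interval $J=[-\mu_0,\mu_0]$ and a continuous function $H:\Omega_{K_1}^*\to[-\mu_0/2,\mu_0/2]$ with the following properties. Put
\[
m(\omega)=\sup_{j\in\supp\omega}H(T^j\omega),\qquad m(0)=-\infty,
\]
and let $K\ge K_1$ and $\mu\in J$.
\begin{enumerate}
\item[(a)] A sequence $\omega\in\Omega_K$ is an itinerary of an orbit in $\Lambda_K(\mu)$ if and only if $\mu\ge m(\omega)$. That orbit is unique, continuous in $\omega$ and Lipschitz in $\mu$.
\item[(b)] For $j\in\supp\omega$, the $j$th point of this orbit lies on $\Sigma_\mu$ if and only if $H(T^j\omega)=\mu$. Its other itineraries are obtained by changing signs at these sites.
\item[(c)] For $\mu<\mu'$ in $J$ there is an injection $\Lambda_K(\mu)\to\Lambda_K(\mu')$ commuting with the shift. The number of orbits of each period and the topological entropy of $\Lambda_K(\mu)$ are nondecreasing in $\mu$.
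\end{enumerate}
\end{theorem}

Thus $\Lambda_K(\mu)$ grows from a single fixed point at $-\mu_0$ to a copy of $\Omega_K$ at $\mu_0$.

Let $\cB_K$ be the set of $\mu\in J$ for which some orbit in $\Lambda_K(\mu)$ meets $\Sigma_\mu$. Let $\cP_K$ be the closure of the set of $\mu$ for which some periodic orbit in $\Lambda_K(\mu)$ does so. In other words, $\cP_K$ is the closure of the set of border-collision values.

\begin{theorem}[The bifurcation set]\label{t3}
\leavevmode
\begin{enumerate}
\item[(a)] $\cB_K=m(\Omega_K\setminus\{0\})$. This set is compact, so it contains $\cP_K$. On each component of $J\setminus\cB_K$, the system $\Lambda_K(\mu)$ is conjugate to one fixed subshift of finite type.
\item[(b)] As $K\to\infty$, with the convention $1/|\log0|=0$,
\[
\overline{\dim}_B\,\cB_K\le\Bigl(\frac1{\log\sigma_*}+\frac1{|\log\lambda_*|}+o(1)\Bigr)\frac{\log K}{K}.
\]
\item[(c)] If $u=1$, then as $K\to\infty$,
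\[
\dim_H\cP_K\ge\Bigl(\frac1{\log\sigma_*}-o(1)\Bigr)\frac{\log K}{K}.
\]
\end{enumerate}
\end{theorem}

For large $K$ the dynamics is therefore locally constant on an open dense set of parameters of full measure. The constants in (b) and (c) agree if $\lambda_*=0$, and differ by a factor less than $2$ if $\lambda_*\sigma_*<1$. We do not determine the exact constant in general.

Now fix $L\ge1$. An \emph{$\eps$-rounding} of $f$ is a $C^1$ family $g_\mu$, $\mu\in J$, defined near $U$, such that on $U$
\[
|g_\mu-f_\mu|\le L\eps,\qquad \|Dg_\mu\|\le L,
\]
and $g_\mu=f_\mu$ outside the \emph{layer} $\{z\in\Pi:|h(z,\mu)|\le\eps\}$. For suitable $L$, an example is $F_-+\chi(h/\eps)(F_+-F_-)$ near $\Pi$, where $\chi$ is smooth, equals $0$ on $(-\infty,-1]$ and equals $1$ on $[1,\infty)$. A \emph{sink} is a periodic orbit with all multipliers inside the unit circle.

\begin{theorem}[The nonsmooth limit]\label{t4}
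There are $C$, $\eps_0$ and $K_2$ such that the following hold for all $K\ge K_2$, all $\eps\in(0,\eps_0]$ and every $\eps$-rounding $g$.
\begin{enumerate}
\item[(a)] If $\dist(\mu,\cB_K)>C\eps$, then $g_\mu$ and $f_\mu$ have the same orbits of class $K$, and these avoid the layer.
\item[(b)] Suppose $u=1$ and $\lambda_*\sigma_*<1$. Let $\cS_K(g)$ be the set of $\mu\in J$ for which $g_\mu$ has a sink of class $K$. Then the Hausdorff distance between $\cS_K(g)$ and $\cP_K$ is at most $C\eps$.
\end{enumerate}
\end{theorem}

So in case (b) every border collision, whatever its period, is within $C\eps$ of a window of stability. For fixed $K$ the total length of the windows is $O(\eps^{1-d})$ for every $d>\overline{\dim}_B\,\cB_K$. As $\eps\to0$ they converge to a null set of positive dimension.

\section{Formal orbits}\label{s3}

This section uses only $\det B_\pm\ne0$. Throughout the paper $c$ and $C$ denote positive constants independent of $\omega$, $j$, $K$, $\mu$ and $\eps$.

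Fix $\lambda\in(\lambda_*,1)$ and $\sigma\in(1,\sigma_*)$. Choose norms on $\R^s$ and $\R^u$, and a small $\delta>0$, with
\[
\|A^s\|<\lambda-\delta,\qquad \|(A^u)^{-1}\|<(\sigma+\delta)^{-1}.
\]
For $v=(v^s,v^u)$ put $|v|=\max(|v^s|,|v^u|)$. Call a matrix \emph{split} if it has the form $\diag(\hA^s,\hA^u)$ with $\|\hA^s\|\le\lambda-\delta$ and $\|(\hA^u)^{-1}\|\le(\sigma+\delta)^{-1}$.

Let $A_j^\pm=Df_0(\gamma_j)$ for $j\ne0$, and $A_0^\pm=D_zF_\pm(\gamma_0,0)$.

\begin{lemma}\label{l1}
There are invertible matrices $Q_j^\pm$, tending to $I$ as $|j|\to\infty$, such that every $\hA_j^\pm=(Q^\pm_{j+1})^{-1}A^\pm_jQ^\pm_j$ is split.
\end{lemma}

\begin{proof}
Fix a sign and omit it. Let $E_j^u=\{x=0\}$ for $j\le-a$, and $E^u_{j+1}=A_jE^u_j$ for $j\ge-a$. Let $E^s_j=\{y=0\}$ for $j\ge a$, and for $j<a$ let $E^s_j$ be the preimage of $E^s_{j+1}$ under $A_j$. Invariance of the local manifolds gives
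\[
A_j=\begin{pmatrix}a_j&b_j\\0&d_j\end{pmatrix}\quad(j\ge a),\qquad
A_j=\begin{pmatrix}a_j&0\\c_j&d_j\end{pmatrix}\quad(j<-a).
\]
Here $d_j$ is invertible because $V_0$ is small, and $A_j\to A$ as $|j|\to\infty$.

For $j\le a$, the map $\pi_yA_{a-1}\cdots A_j$ has kernel $E^s_j$. It maps $E^u_j$ onto $\R^u$ because $B$ is invertible. As $\dim E^u_j\le u$, we get $\dim E^u_j=u$ and $\R^n=E^s_j\oplus E^u_j$. The triangular form gives the same for $j>a$.

For $j\ge a$ write $E^u_j=\{x=G_jy\}$. Then $G_{j+1}=(a_jG_j+b_j)d_j^{-1}$, so $G_j\to0$ as $j\to\infty$. For $j\le-a$ write $E^s_j=\{y=G_jx\}$. Then $G_j=d_j^{-1}(G_{j+1}a_j-c_j)$ for $j<-a$, so $G_j\to0$ as $j\to-\infty$.

Hence there are isomorphisms $R_j\to I$ taking the coordinate splitting to $E^s_j\oplus E^u_j$. The matrices $R_{j+1}^{-1}A_jR_j$ are block diagonal, have invertible unstable block, and tend to $A$. So they are split, with a uniform margin, outside a finite interval of indices.

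Put $Q_j=R_j\diag(\alpha_jI,\alpha_j^{-1}I)$ with $\alpha_j>0$. This multiplies the stable block and the inverse of the unstable block by $\alpha_j/\alpha_{j+1}$. Let $\alpha_j$ equal $1$ to the left of the finite interval, grow fast enough across it, and then decrease slowly enough until it returns to $1$.
\end{proof}

Let $N\geq a$ be large, $K_0=2N+2$ and $\omega\in\Omega_{K_0}$. If $i\in\supp\omega$ and $|j-i|\le N$, put
\[
\gamma^\omega_j=\gamma_{j-i},\qquad Q^\omega_j=Q^{\omega_i}_{j-i}.
\]
For all other $j$ put $\gamma_j^\omega=O$ and $Q^\omega_j=I$. Put $\hA^\omega_j=\hA^{\omega_i}_{j-i}$ if $i\in\supp\omega$ and $-N\le j-i<N$, and $\hA^\omega_j=A$ otherwise. The \emph{frames} $Q^\omega_j$ and their inverses are bounded independently of $N$.

By continuity of the derivatives, we can choose $\rho>0$, and then $N$ large and $\mu_1>0$ small, so that
\begin{equation}\label{chart}
\bigl\|(Q^\omega_{j+1})^{-1}D_zF_{\omega_j}(z,\mu)\,Q^\omega_j-\hA^\omega_j\bigr\|\le\delta
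\qquad\text{if }|z-\gamma^\omega_j|\le\rho,\ |\mu|\le\mu_1 .
\end{equation}
We also arrange that $2\rho<\dist(\gamma_0,\Gamma\setminus\{\gamma_0\})$, that $|\gamma_j|\le\rho/2$ for $|j|>N$, and that $|\gamma_{j-1}|\le|\gamma_j|/\sigma$ for $j\le-N$.

The \emph{tube} of $\omega$ is the set of sequences $(w_j)$ with $|w_j-\gamma^\omega_j|\le\rho$ for all $j$. It depends only on $\supp\omega$.

For $w$ and $w'$ in the tube, we call $v_j=(Q^\omega_j)^{-1}(w_j-w'_j)$ their \emph{difference in frames}. By \eqref{chart} and the mean value theorem,
\begin{equation}\label{lin}
v_{j+1}=(\hA^\omega_j+E_j)v_j+e_j,\qquad\|E_j\|\le\delta .
\end{equation}
Here $Q^\omega_{j+1}e_j$ is the difference of the errors $w_{j+1}-F_{\omega_j}(w_j,\mu)$ and $w'_{j+1}-F_{\omega_j}(w'_j,\mu)$.

Put $\kappa=\max\{\lambda,(1+\delta)/(\sigma+\delta)\}<1$ and fix $\theta\in(\kappa,1)$. Let $\cC=\{v:|v^u|\ge|v^s|\}$.

\begin{lemma}\label{l2}
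Let $(v_j)$ satisfy \eqref{lin}.
\begin{enumerate}
\item[(a)] If $(v_j)_{j\in\Z}$ is bounded, then $|v_i|\le C\sup_j\theta^{|j-i|}|e_j|$.
\item[(b)] Suppose all $e_j=0$. If $v_j\in\cC$, then $v_{j+1}\in\cC$ and $|v_{j+1}|\ge\sigma|v_j|$. If $v_{j+1}\notin\cC$, then $|v_{j+1}|\le\lambda|v_j|$. Consequently, for $k,l\ge0$,
\[
|v_0|\le\max(\lambda^k|v_{-k}|,\ \sigma^{-l}|v_l|),
\]
and a solution that is bounded as $j\to-\infty$ lies in $\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation \eqref{lin} gives
\[
|v^s_{j+1}|\le\lambda|v_j|+|e_j|,\qquad
(\sigma+\delta)|v^u_j|\le|v^u_{j+1}|+\delta|v_j|+|e_j| .
\]
So $R=\sup_j\theta^{|j-i|}|v_j|$ satisfies $R\le(\kappa/\theta)R+\theta^{-1}\sup_j\theta^{|j-i|}|e_j|$. This proves (a).

The same inequalities give the first two assertions of (b). If $v_0\in\cC$, then $|v_0|\le\sigma^{-l}|v_l|$. If $v_0\notin\cC$, then no earlier term lies in $\cC$, so $0<|v_0|\le\lambda^k|v_{-k}|$. The remaining assertions follow.
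\end{proof}

\begin{lemma}\label{l3}
If $N$ is large and $\mu_1$ is small, then for each $\omega\in\Omega_{K_0}$ and $|\mu|\le\mu_1$ the tube of $\omega$ contains exactly one solution $z(\omega,\mu)$ of $z_{j+1}=F_{\omega_j}(z_j,\mu)$. Every $w$ in the tube satisfies
\begin{equation}\label{shad}
|w_i-z_i(\omega,\mu)|\le C\sup_j\theta^{|j-i|}\,|w_{j+1}-F_{\omega_j}(w_j,\mu)| .
\end{equation}
If $\omega$ and $\omega'$ agree on $[-k,l]$, then
\begin{equation}\label{hold}
|z_0(\omega,\mu)-z_0(\omega',\mu')|\le C(\lambda^k+\sigma^{-l}+|\mu-\mu'|).
\end{equation}
\end{lemma}

\begin{proof}
Write $z_j=\gamma^\omega_j+Q^\omega_j\xi_j$ with $|\xi_j|\le\rho'$. Here $\rho'$ is independent of $N$ and so small that these sequences lie in the tube. The equation becomes $\xi_{j+1}=\hA_j\xi_j+\phi_j(\xi_j)$, where $\hA_j=\hA^\omega_j$ and $\phi_j$ is $\delta$-Lipschitz. Also $\sup_j|\phi_j(0)|\to0$ as $N\to\infty$ and $\mu\to0$, uniformly in $\omega$.

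Solutions are the fixed points of the map $\xi\mapsto\tilde\xi$ given by
\[
\tilde\xi^s_{j+1}=\hA^s_j\xi^s_j+\phi^s_j(\xi_j),\qquad
\tilde\xi^u_j=(\hA^u_j)^{-1}\bigl(\xi^u_{j+1}-\phi^u_j(\xi_j)\bigr).
\]
This is a $\kappa$-contraction in the supremum norm. It preserves the $\rho'$-ball once $\sup_j|\phi_j(0)|\le(1-\kappa)\rho'$. So a solution exists.

Lemma \ref{l2}(a) gives \eqref{shad}, and hence uniqueness and Lipschitz dependence on $\mu$. If $\omega$ and $\omega'$ agree on $[-k,l]$ with $k,l\ge N$, their tubes and frames agree on $[-k+N,l-N]$, so Lemma \ref{l2}(b) gives \eqref{hold}. For smaller $k$ or $l$, \eqref{hold} holds after increasing $C$.
\end{proof}

We now fix $N$ and $\mu_1$, and call $z(\omega,\mu)$ the \emph{formal orbit} of $\omega$. Let $\omega^\pm$ be the sequence with symbol $\pm1$ at site $0$ and zeros elsewhere. Uniqueness gives
\[
z_j(\omega,\mu)=z_0(T^j\omega,\mu),\qquad z(0,\mu)\equiv O,\qquad z(\omega^\pm,0)=\gamma .
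\]
Let $i$ be a point of $\supp\omega$ nearest to $j$. All other points of the support are at distance at least $K/2$ from $j$ when $\omega\in\Omega_K$. So \eqref{hold} gives
\begin{equation}\label{near}
z_j(\omega,\mu)-\gamma_{j-i}\to0\quad\text{as }K\to\infty,\ \mu\to0,
\quad\text{uniformly in }\omega\in\Omega_K\setminus\{0\}\text{ and }j .
\end{equation}

\begin{lemma}\label{l4}
For each $K\ge K_0$ there is $r\in(0,\rho/2]$ with the following property. Let $(w_j)$, indexed by $\Z$ or by $j\ge0$, satisfy $\dist(w_j,\Gamma)\le r$ and $|w_{j+1}-f_0(w_j)|\le r$. Then there is $\omega\in\Omega_K$ such that, on the index set, $|w_j-\gamma^\omega_j|\le\rho$, and $\omega_j\ne0$ exactly when $|w_j-\gamma_0|\le r$.
\end{lemma}

\begin{proof}
A one-sided sequence can be extended to the left by the backward orbit in $\Gamma$ of a point within $r$ of $w_0$. So let the index set be $\Z$, and define $\supp\omega=\{j:|w_j-\gamma_0|\le r\}$.

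If $r$ is small, uniform continuity shows that each segment $w_{j-K},\dots,w_{j+K}$ is within $\rho/2$ of an orbit segment of $f_0$ in $\Gamma$. By the choice of $\rho$, the indices of this segment that lie in $\supp\omega$ are those at which the orbit segment equals $\gamma_0$. There is at most one such index, so $\omega\in\Omega_K$.

If there is such an index $i$ with $|j-i|\le N$, then $|w_j-\gamma_{j-i}|\le\rho/2$. Otherwise $w_j$ is within $\rho/2$ of $O$ or of some $\gamma_l$ with $|l|>N$, so $|w_j|\le\rho$.
\end{proof}

Finally, a block of $K$ consecutive sites contains at most one nonzero symbol. Hence
\begin{equation}\label{count}
\#\{\text{words of length $l$ in }\Omega_K\}\le(2K+1)^{\lceil l/K\rceil}.
\end{equation}

\section{Proof of Theorem \ref{t1}}

Choose $K\ge K_0$ with $\log(2K+1)\le dK\log\sigma$. Let $U$ be the $r$-neighbourhood of $\Gamma$, with $r$ from Lemma \ref{l4}. For small $\mu$ that lemma assigns some $\omega\in\Omega_K$ to each forward or bi-infinite orbit $(z_j)$ in $U$. We choose the signs so that $z_{j+1}=F_{\omega_j}(z_j,\mu)$.

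(a) Take two forward orbits whose sequences agree on $[-N,l+N]$. Their difference in frames satisfies \eqref{lin} with $e_j=0$ for $0\le j<l$. By Lemma \ref{l2}(b), either $v_0\notin\cC$ or $|v_0|\le C\sigma^{-l}$. In both cases
\[
|v^u_0|\le\max(|v^s_0|,\ C\sigma^{-l}).
\]
So the initial points with a given word on $[-N,l+N]$ can be covered by $C\sigma^{ls}$ balls of radius $\sigma^{-l}$. By \eqref{count}, the upper box dimension is at most $s+\log(2K+1)/(K\log\sigma)\le s+d$.

(b) The chosen one-sided derivatives determine a sequence $\omega$ of period $p$, and its frames have period $p$. Let $M$ be the product of the derivatives over one period, written in frames. Let $E^-$ be its spectral subspace for the eigenvalues of modulus less than $\sigma^p$, and let $E^+$ be the complementary one.

By Lemma \ref{l2}(b), the solution of the variational equation starting at a vector of $E^-$ never enters $\cC\setminus\{0\}$, since it would then grow too fast. So it contracts by $\lambda$ at each step. Hence the eigenvalues on $E^-$ have modulus at most $\lambda^p$. Also $E^-$ meets $\{v^s=0\}$ trivially, so $\dim E^-\le s$.

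Vectors of $E^+$ have bounded backward orbits, so $E^+\subset\cC$ and $\dim E^+\le u$. Since the dimensions add up to $n$, both inequalities are equalities. \qed

\section{Proof of Theorem \ref{t2}}

Take $r$ from Lemma \ref{l4} with $K=K_0$. Let $U$ be any compact neighbourhood of $\Gamma$ inside the $r$-neighbourhood. For $\omega\in\Omega^*_{K_0}$ define
\[
t(\omega,\mu)=\omega_0\,h(z_0(\omega,\mu),\mu).
\]
The formal orbit is on the correct side of the switching manifold at time $0$ exactly when $t\ge0$. The key fact is that $t$ increases with $\mu$ for all itineraries at once.

\begin{lemma}\label{l5}
If $K_1$ is large and $\mu_0$ is small, then $c\le\partial_\mu t\le C$ on $\Omega^*_{K_1}\times[-\mu_0,\mu_0]$.
\end{lemma}

\begin{proof}
By \eqref{hold}, the quotients $(z_j(\omega',\mu')-z_j(\omega',\mu''))/(\mu'-\mu'')$ are uniformly bounded. As $(\omega',\mu',\mu'')\to(\omega,\mu,\mu)$, each coordinatewise limit point is a bounded solution of
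\[
q_{j+1}=D_zF_{\omega_j}(z_j,\mu)\,q_j+\partial_\mu F_{\omega_j}(z_j,\mu),\qquad z=z(\omega,\mu).
\]
By Lemma \ref{l2}(a) there is only one bounded solution. So the quotients converge, and $\partial_\mu t$ exists and is jointly continuous in $(\omega,\mu)$.

The compact sets $\Omega^*_K$ decrease to $\{\omega^+,\omega^-\}$. It therefore suffices to show that $\partial_\mu t(\omega^\pm,0)>0$.

For small $\mu$ the sequence $z(\omega^\pm,\mu)$ is uniformly close to $\gamma$, so it lies in $V_0$ for $|j|\ge a$. Hence $z_{-a}=(0,y(\mu))$ with $Y_\pm(y(\mu),\mu)=0$, and $t(\omega^\pm,\mu)=\pm\eta(y(\mu),\mu)$. Differentiating and using the Schur complement formula, we get
\[
\partial_\mu t(\omega^\pm,0)
=\pm\bigl(\partial_\mu\eta-\partial_y\eta\,B_\pm^{-1}\partial_\mu Y_\pm\bigr)
=\pm\frac{\Delta}{\det B_\pm}>0 .\qedhere
\]
\end{proof}

Decrease $\mu_0$ and increase $K_1$ so that two further properties hold for $\mu\in J$. First, $|f_\mu-f_0|\le r/2$ on $U$. Second, all points $z_j(\omega,\mu)$ with $\omega\in\Omega_{K_1}$ lie in a fixed compact subset of the interior of $U$; this is possible by \eqref{near}.

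Since $t(\omega^\pm,0)=0$, we can increase $K_1$ again so that $|t(\omega,0)|\le c\mu_0/2$ on $\Omega^*_{K_1}$. Then $t(\omega,\cdot)$ has exactly one zero in $J$. Call it $H(\omega)$. We have $|H|\le\mu_0/2$ and
\begin{equation}\label{slope}
c\le\frac{t(\omega,\mu)}{\mu-H(\omega)}\le C\qquad(\mu\in J,\ \mu\ne H(\omega)).
\end{equation}
By \eqref{hold} and \eqref{slope},
\begin{equation}\label{Hh}
|H(\omega)-H(\omega')|\le C(\lambda^k+\sigma^{-l})\qquad\text{if $\omega$ and $\omega'$ agree on }[-k,l].
\end{equation}
So $H$ is continuous. Since $H(\omega^\pm)=0$,
\begin{equation}\label{H0}
\bar\mu_K:=\max_{\Omega^*_K}|H|\to0\qquad(K\to\infty).
\end{equation}
We also record that
\begin{equation}\label{flip}
H(\omega)\text{ is unchanged when the sign of $\omega_0$ is reversed.}
\end{equation}
Indeed, at $\mu=H(\omega)$ the point $z_0(\omega,\mu)$ lies where $F_+=F_-$, so the two sequences have the same formal orbit.

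(a), (b) By Lemmas \ref{l4} and \ref{l3}, an orbit with itinerary $\omega$ must equal $z(\omega,\mu)$. The formal orbit lies in $U$ and visits $\Pi$ exactly at the times in $\supp\omega$. So it is a true orbit with itinerary $\omega$ if and only if $t(T^j\omega,\mu)\ge0$ for all $j\in\supp\omega$. By \eqref{slope} this means $\mu\ge m(\omega)$. Its $j$th point lies on $\Sigma_\mu$ exactly when $t(T^j\omega,\mu)=0$, and these are exactly the sites where both signs are allowed. Regularity follows from \eqref{hold}.

(c) The set $\Omega_K(\mu)=\{\omega\in\Omega_K:m(\omega)\le\mu\}$ is a closed subshift, and $\Lambda_K(\mu)$ is a continuous factor of it. Let $\mu'>\mu$ and $\omega\in\Omega_K(\mu)$. Then $z(\omega,\mu')$ is a true orbit that avoids $\Sigma_{\mu'}$, so $\omega$ is its only itinerary. Thus $\Omega_K(\mu)$ embeds continuously in $\Lambda_K(\mu')$, and
\[
h_{\rm top}(\Lambda_K(\mu))\le h_{\rm top}(\Omega_K(\mu))\le h_{\rm top}(\Lambda_K(\mu')).
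\]
For the injection, give each orbit of $\Lambda_K(\mu)$ the itinerary $\omega$ that has $+1$ at all its points on $\Sigma_\mu$, and send it to $z(\omega,\mu')$. An injection commuting with the shift preserves least periods. \qed

\section{Proof of Theorem \ref{t3}}

\subsection*{Part (a)}

By Theorem \ref{t2}, $\cB_K$ is the image under $H$ of the compact set
\[
\{\omega\in\Omega^*_K:\ H(T^j\omega)\le H(\omega)\text{ for all }j\in\supp\omega\}.
\]
So it is compact and consists of values of $m$. Conversely, let $\omega\ne0$. Choose $j_k\in\supp\omega$ such that $H(T^{j_k}\omega)\to m(\omega)$ and $T^{j_k}\omega$ converges. The limit lies in the set above, so $m(\omega)\in\cB_K$. Theorem \ref{t2} also shows that $\cP_K$ is the closure of $\{m(\omega):\omega\in\Omega_K\setminus\{0\}\text{ periodic}\}$.

It follows that $\Omega_K(\mu)$ is constant on each component of $J\setminus\cB_K$. There itineraries are unique, so $z(\cdot,\mu)$ is a conjugacy onto $\Lambda_K(\mu)$.

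To see that the subshift has finite type, take $\beta>0$ with $[\mu,\mu+\beta]\cap\cB_K=\emptyset$. Take $R\ge K$ so large that the symbols on $[-R,R]$ determine $H$ to within $\beta$. If every word of length $2R+1$ in a sequence $\omega$ occurs in $\Omega_K(\mu)$, then $\omega\in\Omega_K$ and $m(\omega)\le\mu+\beta$. Hence $m(\omega)\le\mu$.

\subsection*{Part (b)}

By \eqref{near} and \eqref{H0}, shrinking $U$ and $J$ does not change $\cB_K$ or $\cP_K$ for large $K$. So in proving (b) and (c) we may repeat the construction with $\lambda$, $\sigma$ and $\delta$ as close as we wish to $\lambda_*$, $\sigma_*$ and $0$.

Given a small $\beta>0$, take $k=\lceil|\log\beta|/|\log\lambda|\rceil$ and $l=\lceil|\log\beta|/\log\sigma\rceil$. By \eqref{Hh} and \eqref{count}, the set $H(\Omega^*_K)\supset\cB_K$ is covered by $(2K+1)^{\lceil(k+l+1)/K\rceil}$ intervals of length $C\beta$. Therefore
\[
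\overline{\dim}_B\,\cB_K\le\frac{\log(2K+1)}K\Bigl(\frac1{\log\sigma}+\frac1{|\log\lambda|}\Bigr),
\]
which proves (b).

\subsection*{Part (c)}

Let $u=1$. We first show that $t$ separates different futures.

\begin{lemma}\label{l6}
Let $K$ be large and $|\mu|\le\bar\mu_K$. Suppose $\omega,\omega'\in\Omega^*_K$ agree on $(-\infty,l)$, where $l>0$, and that $\omega_l\ne0=\omega'_l$. Then
\[
|t(\omega,\mu)-t(\omega',\mu)|\ge c\,(\sigma_*+2\delta)^{-l}.
\]
If $l$ is the least positive element of $\supp\omega$, then the sign of $t(\omega,\mu)-t(\omega',\mu)$ depends only on $\omega_0$ and the parity of $l$.
\end{lemma}

\begin{proof}
We have $l\ge K$. Put $l'=l-N-1$. The tubes and frames of $\omega$ and $\omega'$ agree for $j\le l'$, and $Q^\omega_{l'}=I$. For $j\le l'$ let $v_j$ be the difference in frames of $z(\omega,\mu)$ and $z(\omega',\mu)$. By Lemma \ref{l2}(b), $v_j\in\cC$.

\emph{At time $l'$.} By \eqref{near}, $z_{l'}(\omega,\mu)$ is close to $\gamma_{-N-1}=(0,y_*)$, where $y_*\ne0$. The point $z_{l'}(\omega',\mu)$ is close to some $\gamma_i$ with $i<-N-1$ or $i\ge K-N-1$. The $y$-coordinate of such a $\gamma_i$ has modulus at most $|y_*|/\sigma$. So for large $K$, $|v^u_{l'}|\ge c$ and $\sgn v^u_{l'}=\sgn y_*$.

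\emph{Between $0$ and $l'$.} If $\hA_j^\omega=A$, then $|v_{j+1}|\le(\sigma_*+\delta)|v_j|$. There are at most $2Nl/K$ other indices in $[0,l')$, and at these $|v_{j+1}|\le C|v_j|$. So for large $K$,
\[
|v^u_0|=|v_0|\ge c\,(\sigma_*+2\delta)^{-l}.
\]
Since $v_j\in\cC$, the sign of $v^u_{j+1}$ is that of $(\hA^\omega_j)^uv^u_j$. If $l$ is the least positive element of the support, the matrices $\hA^\omega_j$ for $0\le j<l'$ are $\hA^{\omega_0}_0,\dots,\hA^{\omega_0}_{N-1},A,\dots,A$. In that case $\sgn v^u_0$ depends only on $\omega_0$ and the parity of $l$.

\emph{At time $0$.} The vectors $v_j/|v_0|$, $j\le0$, have norm at most $1$. So as $K\to\infty$, any limit point of $(Q^\omega_jv_j/|v_0|)_{j\le0}$ is a bounded backward solution of the variational equation along $\gamma$. In the frames of Lemma \ref{l1} that equation is split, so the stable component of such a solution vanishes. Hence $|v^s_0|/|v^u_0|\to0$ uniformly.

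The functional $D_zh(\gamma_0,0)$ does not vanish on the line $E^u_0$. Otherwise $\partial_y\eta=0$, which would give $B_+=B_-$. Therefore
\[
t(\omega,\mu)-t(\omega',\mu)=(b_{\omega_0}+o(1))\,v^u_0\qquad(K\to\infty),
\]
with constants $b_\pm\ne0$. Both claims follow.
\end{proof}

Fix a large $K$. Let $q=\lfloor K/\log K\rfloor$ and $G=\{K+2,\dots,K+q+1\}$. For a sequence $k=(k_i)_{i\in\Z}$ of integers $k_i\ge K$, define sites $\nu_i$ by $\nu_0=0$ and $\nu_i-\nu_{i-1}=k_i$. Let $\omega(k)$ have $+1$ at these sites and $0$ elsewhere. Put $H_i(k)=H(T^{\nu_i}\omega(k))$.

\emph{A high word.} Let $H_*$ be the maximum of $H_0$ on $G^\Z$, attained at $k^0$. Let $k^\pm$ be obtained from $k^0$ by replacing $k^0_1$ with $k^0_1\pm2$. By Lemma \ref{l6}, the numbers
\[
t(\omega(k^-),H_*)-t(\omega(k^0),H_*)\quad\text{and}\quad
t(\omega(k^0),H_*)-t(\omega(k^+),H_*)
\]
are nonzero and have the same sign. As $t(\omega(k^0),H_*)=0$, one of $t(\omega(k^\pm),H_*)$ is negative. Call the corresponding sequence $k^*$. By \eqref{slope}, $H_0(k^*)=H_*+3\beta$ for some $\beta>0$.

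\emph{A family of parameter values.} By \eqref{Hh} there is $R\ge1$ such that $H_i$ changes by less than $\beta$ when only entries $k_j$ with $|j-i|>R$ are changed. Let
\[
X=\{k:\ k_i=k^*_i\text{ for }i\le R+1,\ \ k_i\in G\text{ for }i>R+1\}.
\]
For $k\in X$ we have $H_0(k)>H_*+2\beta$. All entries other than $k_1$ lie in $G$, so $H_i(k)<H_*+\beta$ for $|i|>R+1$. Hence
\begin{equation}\label{finmax}
m(\omega(k))=\max_{|i|\le R+1}H_i(k).
\end{equation}
For large $l$, the same reasoning gives \eqref{finmax} for the sequence that repeats $k_{-l},\dots,k_l$ periodically. Letting $l\to\infty$ shows that $m(\omega(k))\in\cP_K$.

\emph{Its dimension.} Put $b=(\sigma_*+2\delta)^{K+q+1}$. Give $X$ the metric $\dist(k,k')=b^{-j}$, where $j$ is the first index at which $k$ and $k'$ differ. Then $\dim_HX=\log q/\log b$.

Let $|i|\le R+1$. The sequences $T^{\nu_i}\omega(k)$ and $T^{\nu_i}\omega(k')$, in one of the two orders, satisfy the hypotheses of Lemma \ref{l6} with $l\le(j+R+1)(K+q+1)+2$. Apply that lemma at $\mu=H_i(k)$ and use \eqref{slope}. This gives
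\[
|H_i(k)-H_i(k')|\ge c_K\dist(k,k')
\]
with $c_K>0$ independent of $k$ and $k'$.

By \eqref{finmax}, finitely many sets $\{k\in X:m(\omega(k))=H_i(k)\}$ cover $X$. One of them has the same dimension as $X$. Its image under $H_i$ lies in $\cP_K$ and has at least that dimension. Thus
\[
\dim_H\cP_K\ge\frac{\log q}{(K+q+1)\log(\sigma_*+2\delta)}
=\frac{1-o(1)}{\log(\sigma_*+2\delta)}\cdot\frac{\log K}K .
\]
Since $\delta$ can be taken arbitrarily small, (c) follows. \qed

\section{Proof of Theorem \ref{t4}}

Constants may now depend on $L$. Take $L\eps_0\le r/2$. By Lemma \ref{l4}, every orbit of $g_\mu$ in $U$ lies in the tube of its itinerary.

\subsection*{Part (a)}

Let $w$ be an orbit of class $K$ of $g_\mu$ or of $f_\mu$, with itinerary $\omega$. By \eqref{shad}, $|w_j-z_j(\omega,\mu)|\le C\eps$. In particular $w$ lies in the interior of $U$ if $\eps_0$ is small.

It follows that $t(T^j\omega,\mu)\ge-C\eps$ for all $j\in\supp\omega$, and $t(T^j\omega,\mu)\le C\eps$ if $w_j$ is in the layer. By \eqref{slope},
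\begin{equation}\label{layer}
w\text{ meets the layer}\quad\Longrightarrow\quad|\mu-m(\omega)|\le C\eps .
\end{equation}
In that case $m(\omega)\in\cB_K$ by Theorem \ref{t3}(a). Outside the layer the two maps agree. This proves (a).

\subsection*{Part (b)}

By the proof of Theorem \ref{t1}(b), a sink of $g_\mu$ of class $K$ must meet the layer. Its itinerary can be chosen periodic. So \eqref{layer} places $\cS_K(g)$ within $C\eps$ of $\cP_K$.

Conversely, let $\omega\in\Omega_K\setminus\{0\}$ have period $p$, and put $\mu_*=m(\omega)$. We find a sink for some parameter in
\[
J'=[\mu_*-\tau,\mu_*+\tau],\qquad\tau=C_1\eps,
\]
where the constant $C_1\ge1$ is chosen below and is independent of $\omega$. For small $\eps_0$ we have $J'\subset J$.

Let
\[
\mathcal I=\{j\in\supp\omega:\ H(T^j\omega)\ge\mu_*-2\tau\}.
\]
Let $W$ be the set of pairs $(w,\mu)$, with $w$ a $p$-periodic sequence and $\mu\in J'$, such that
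\begin{itemize}
\item $w_j\in\operatorname{int}\Pi$ for $j\in\supp\omega$, and $w_j\in\operatorname{int}V$ for all other $j$;
\item $\omega_jh(w_j,\mu)>0$ for $j\in\supp\omega\setminus\mathcal I$.
\end{itemize}
This set is bounded and relatively open in $\R^{np}\times J'$. The zeros of
\[
\Phi(w,\mu)=\bigl(w_j-g_\mu(w_{j-1})\bigr)_{j\in\Z/p\Z}
\]
in $\overline W$ are periodic orbits of $g_\mu$ of class $K$.

\medskip\noindent\emph{Step 1: an estimate independent of the period.}
Let $(w,\mu)\in\overline W$ be a zero, and put $e=\max_{j\in\mathcal I}|h(w_j,\mu)|$. For $j\in\supp\omega$, let $\omega^{(j)}$ be obtained from $\omega$ by reversing the single symbol $\omega_j$ if $\omega_jh(w_j,\mu)<0$. Otherwise let $\omega^{(j)}=\omega$.

Since $D_zh\ne0$, we have $|F_+-F_-|\le C|h|$ on $\Pi$. So the error $w_{i+1}-F_{\omega^{(j)}_i}(w_i,\mu)$ vanishes for $i\notin\supp\omega$, has norm at most $L\eps$ for $i=j$, and has norm at most $C(e+\eps)$ at the other sites of the support. Those sites are at distance at least $K$ from $j$. By \eqref{shad},
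\begin{equation}\label{key}
\Bigl|\,|h(w_j,\mu)|-t(T^j\omega^{(j)},\mu)\Bigr|\le C_2(\eps+\theta^Ke).
\end{equation}

By \eqref{flip}, $H(T^j\omega^{(j)})=H(T^j\omega)$. So for $j\in\mathcal I$, \eqref{slope} bounds the value of $t$ in \eqref{key} by $3C\tau$. If $C_2\theta^K\le1/2$, it follows that $e\le C_3\tau$. Neither $C_2$ nor $C_3$ depends on $C_1$.

With $c$ as in \eqref{slope}, choose $C_1$ so that $cC_1\ge4(C_2+1)$. Choose $K_2$ so that $C_2\theta^{K_2}\le1/2$ and $C_2C_3\theta^{K_2}\le c/4$. Then the right side of \eqref{key} is at most $c\tau/2$, and $c\tau/2>\eps$. Applying \eqref{shad} to $\omega$ itself also gives
\begin{equation}\label{close}
\sup_j|w_j-z_j(\omega,\mu)|\le C\tau .
\end{equation}

\medskip\noindent\emph{Step 2: the position of the zeros.}
We draw three conclusions from \eqref{key} and \eqref{slope}.
\begin{enumerate}
\item[(i)] \emph{Every zero in $\overline W$ lies in $W$.} For $j\in\supp\omega\setminus\mathcal I$ we have $\mu-H(T^j\omega)\ge\tau$, so $|h(w_j,\mu)|\ge c\tau/2>0$. By \eqref{close}, $w$ lies in the interior of $U$ when $\eps_0$ is small.
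\item[(ii)] \emph{There is no zero at $\mu=\mu_*-\tau$.} Since $\omega$ is periodic, some $j$ has $H(T^j\omega)=\mu_*$. For this $j$ we would get $|h(w_j,\mu)|\le-c\tau/2$.
\item[(iii)] \emph{At $\mu=\mu_*+\tau$ every zero avoids the layer.} Indeed $|h(w_j,\mu)|\ge c\tau/2>\eps$ for all $j\in\supp\omega$.
\end{enumerate}
Call the zeros in (iii) \emph{top zeros}. They are orbits of $f_\mu$, determined by their itineraries, so there are finitely many. One of them is $z(\omega,\mu_*+\tau)$, because along this orbit $\omega_jh\ge c\tau>\eps$ on the support.

\medskip\noindent\emph{Step 3: degree.}
For a zero of $\Phi$, let $M$ be the product of the matrices $Dg_\mu(w_j)$ over one period. Let $\zeta_1,\dots,\zeta_n$ be its eigenvalues, in order of decreasing modulus. Block elimination gives $\det D_w\Phi=\det(I-M)$. At a top zero, $\zeta_1$ is real with $|\zeta_1|>1$, and the other eigenvalues lie inside the unit circle. So the zero is nondegenerate and has index $-\sgn\zeta_1$.

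By (i), the zero set in $W$ is compact. Let $Z$ be its connected component containing $(z(\omega,\mu_*+\tau),\mu_*+\tau)$. In a compact metric space, a component is the intersection of the open-and-closed sets that contain it. So there is an open-and-closed subset $Z'\supset Z$ of the zero set whose top zeros all belong to $Z$. Choose a relatively open $W'$ with $Z'\subset W'\subset W$ whose closure contains no zeros outside $Z'$.

We use the general homotopy invariance of degree \cite{LS}: since $\Phi$ has no zero on the relative boundary of $W'$, the degree of $\Phi(\cdot,\mu)$ on the slice of $W'$ at $\mu$ is independent of $\mu\in J'$. By (ii) this degree is $0$. So the indices of the top zeros in $Z$ sum to zero. Hence $Z$ contains a point with $\zeta_1>1$ and a point with $\zeta_1<-1$.

\medskip\noindent\emph{Step 4: dissipation.}
If $n=1$, then $\zeta_1$ is continuous and so vanishes somewhere on $Z$, which gives a sink. Let $n\ge2$.

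The exterior square $\wedge^2A$ has spectral radius $\lambda_*\sigma_*<1$. So there are a norm, a number $\vartheta<1$ and a neighbourhood $V_1\subset\operatorname{int}V$ of $O$ such that $\|\wedge^2Df_\mu\|\le\vartheta$ on $V_1$ for small $\mu$.

Take $K_2$ large and $\eps_0$ small. By \eqref{near}, \eqref{H0} and \eqref{close}, there is a constant $N'$ such that $w_j\in V_1$ whenever $\dist(j,\supp\omega)>N'$. There are at most $(2N'+1)p/K$ other indices in a period, and at these $\|Dg_\mu\|\le L$. Hence, for $K_2$ large, everywhere on $Z$
\[
|\zeta_1\zeta_2|\le\|\wedge^2M\|\le(C^{1/K}\vartheta)^p<1 .
\]

Suppose $Z$ contains no sink. Then $|\zeta_1|\ge1>|\zeta_2|$ throughout $Z$. So $\zeta_1$ is a simple real eigenvalue, and it is a continuous nonvanishing function on the connected set $Z$. This contradicts Step 3.

Thus $\dist(m(\omega),\cS_K(g))\le C_1\eps$ for every periodic $\omega\in\Omega_K\setminus\{0\}$. These values are dense in $\cP_K$, which completes the proof. \qed

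\end{document}
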